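\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator{\re}{Re}

\title{Stable SDEs with coefficients of linear growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of K\"uhn: if $(L_t)_{t\geq 0}$ is a symmetric $\alpha$-stable process on the line, $\alpha\in(0,2]$, and $\sigma$ is continuous, strictly positive and of at most linear growth, then $dX_t=\sigma(X_{t-})\,dL_t$ has a unique weak solution, and this solution is a conservative rich Feller process. The solution is a time-changed stable process. Explosion is excluded by observing that the law of $\int_0^\infty(a+|L_s|)^{-\alpha}\,ds$ does not depend on $a>0$. The behaviour of the semigroup at infinity is read off from the function $\re(1-ix)^{-1/2}$, whose fractional Laplacian is explicit. Only textbook stochastic calculus is used, and all $\alpha\in(0,2]$ are treated together.
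\end{abstract}

\section{Introduction}\label{intro}

Rosi\'nski \& Woyczy\'nski \cite{rw} discovered that a stochastic integral with respect to a symmetric $\alpha$-stable process $(L_t)_{t\geq0}$ is again such a process when it is run on a suitable clock; see also Kallenberg \cite{kal}. Zanzotto \cite{zan} used this to carry the Engelbert--Schmidt theory of Brownian equations, cf.\ \cite[Section 5.5]{ks}, over to
\begin{equation}\label{sde}
 dX_t=\sigma(X_{t-})\,dL_t,\qquad X_0\sim\mu,
\end{equation}
for $\alpha>1$. The following result, which covers every $\alpha$, is due to K\"uhn \cite[Theorem 5.1]{kuehn}.

\begin{thmo}
Let $\alpha\in(0,2]$, and let $\sigma:\R\to(0,\infty)$ be continuous with $\sigma(x)\leq K(1+|x|)$ for some constant $K$. Then \eqref{sde} has a unique weak solution for each initial law $\mu$. The solution is a conservative rich Feller process, and its symbol is $\sigma(x)^\alpha|\xi|^\alpha$.
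\end{thmo}

The proof in \cite{kuehn} goes through a general theory of time changes of Feller processes. It involves tightness in the Skorohod space, removal and reinsertion of the large jumps by perturbation of semigroups, localization of martingale problems, and Kurtz's theorem \cite{kurtz} on the equivalence of SDEs and martingale problems.

The shortest route we know in the later literature combines three results. First, D\"oring \& Kyprianou \cite[Proposition 2.1]{dk} deduce from Zanzotto's theory of local solutions that there is a unique solution up to explosion, and that it is a time change. Second, explosion is ruled out by recurrence if $\alpha\geq1$, and by an integral test if $\alpha<1$, cf.\ \cite[Theorem 2.1]{dk}. Such tests rest on potential theory; more general ones are given by Baguley, D\"oring \& Kyprianou \cite{bdk} and Shiozawa \& Takeda \cite{st}. Third, the Feller property follows from the criteria of K\"uhn \cite{kuehn-sde,kuehn-mp}; the proof in \cite{kuehn-mp} splits off the large jumps and restores them by interlacing.

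We keep the time change, but use none of these results. The second step is replaced by one substitution in an integral, cf.\ Lemma~\ref{div}. In the third step the jumps need not be split, because Euler's Gamma integral provides a Lyapunov function for the full generator, cf.\ Lemma~\ref{lyap}. We have not seen these two arguments in this context, although they are elementary enough to be folklore. The first step follows the classical pattern. It is short under our hypotheses, and we prove it in full, including the theorem of Rosi\'nski \& Woyczy\'nski in the form we need.

Section~\ref{def} fixes the notation and lists the standard facts which we take for granted. In Section~\ref{cons} we show that the time change does not explode. Weak existence and uniqueness are proved in Section~\ref{time}, and the Feller property in Section~\ref{feller}.

\section{Preliminaries}\label{def}

Throughout, $\alpha$, $\sigma$ and $K$ are as in the theorem, and filtrations satisfy the usual conditions. An adapted \cadlag{} process $L$ with $L_0=0$ is called \emph{$(\F_t)$-stable} if
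\begin{equation}\label{stable}
 \E\big(e^{i\xi(L_t-L_s)}\mid\F_s\big)=e^{-(t-s)|\xi|^\alpha},\qquad s\leq t,\ \xi\in\R.
\end{equation}
Then $L$ is a symmetric $\alpha$-stable L\'evy process which is independent of $\F_0$. It has the strong Markov property, it a.s.\ does not jump at a given time, and $(c^{-1}L_{c^\alpha t})_{t\geq0}$ has the same law as $L$ for every $c>0$, cf.\ \cite{sato}. A \emph{weak solution} of \eqref{sde} consists of a filtered probability space, an $(\F_t)$-stable process $L$ and a real-valued adapted \cadlag{} process $X$ with $X_0\sim\mu$ and $X_t=X_0+\int_0^t\sigma(X_{s-})\,dL_s$. It is \emph{unique} if the finite-dimensional distributions of $X$ are the same for all weak solutions.

We write $C_\infty(\R)$ for the continuous functions which tend to $0$ at infinity. A \cadlag{} Markov process is a \emph{Feller process} if its semigroup $(T_t)_{t\geq0}$ maps $C_\infty(\R)$ into itself and is strongly continuous there. It is \emph{conservative} if $T_t1=1$. It is \emph{rich with symbol $q$} if every $f\in C_c^\infty(\R)$ lies in the domain of the generator and is mapped to $-\int q(x,\xi)e^{ix\xi}\hat f(\xi)\,d\xi$, where $\hat f(\xi)=(2\pi)^{-1}\int e^{-ix\xi}f(x)\,dx$.

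The generator $G$ of $L$ maps $C_b^2(\R)$ into $C_b(\R)$. It is given by $Gf=f''$ if $\alpha=2$, and otherwise by
\begin{equation}\label{gen}
 Gf(x)=c_\alpha\int_{y\neq0}\big(f(x+y)-f(x)-f'(x)y\mathbf 1_{\{|y|<1\}}\big)\,\frac{dy}{|y|^{1+\alpha}}.
\end{equation}
By the L\'evy--Khintchine formula, $G$ multiplies the function $x\mapsto e^{ix\xi}$ by $-|\xi|^\alpha$. Hence, if $\int(1+\xi^2)|g(\xi)|\,d\xi<\infty$, Fubini's theorem shows that
\begin{equation}\label{fourier}
 f(x)=\int e^{ix\xi}g(\xi)\,d\xi\quad\text{is in $C_b^2(\R)$, and}\quad Gf(x)=-\int|\xi|^\alpha e^{ix\xi}g(\xi)\,d\xi.
\end{equation}

By an \emph{integrand} we mean a strictly positive adapted process $H$ which is left-continuous and has finite right limits. If $Y_t=Y_0+\int_0^tH_s\,dL_s$ and $f\in C_b^2(\R)$ is real- or complex-valued, then
\begin{equation}\label{ito}
 f(Y_t)-f(Y_0)-\int_0^tH_s^\alpha\,Gf(Y_s)\,ds\qquad\text{is a local martingale.}
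\end{equation}
Indeed, It\^o's formula \cite[Theorem II.5.1]{iw} gives the compensator $\int_0^tG[f(Y_{s-}+H_s\,\cdot\,)](0)\,ds$, and $G[f(x+h\,\cdot\,)](0)=h^\alpha Gf(x)$ for $h>0$. To see this for $\alpha<2$, substitute $z=hy$ in \eqref{gen}; by symmetry, the cut-off radius plays no role. We also use optional stopping, and integration by parts, associativity and dominated convergence for stochastic integrals, cf.\ \cite{protter}.

\section{Conservativeness of the time change}\label{cons}

The following lemma is all that is needed to prevent explosion. Its proof uses only self-similarity, so it makes no difference whether the process is recurrent or transient.

\begin{lem}\label{div}
If $W$ is a symmetric $\alpha$-stable L\'evy process, then $\int_0^\infty(1+|W_s|)^{-\alpha}\,ds=\infty$ almost surely.
\end{lem}

\begin{proof}
Set $J(a):=\int_0^\infty(a+|W_s|)^{-\alpha}\,ds$. Substituting $s=2^\alpha r$, we get
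\[
 J(2)=\int_0^\infty\big(1+\tfrac12|W_{2^\alpha r}|\big)^{-\alpha}\,dr\overset{d}{=}J(1).
\]
Thus $e^{-J(2)}-e^{-J(1)}$ has mean zero. This random variable is non-negative, and it is strictly positive on $\{J(1)<\infty\}$. Hence $J(1)=\infty$ a.s.
\end{proof}

Let $D_0$ be the set of \cadlag{} paths $w:[0,\infty)\to\R$ with $\int_0^\infty(1+|w(s)|)^{-\alpha}\,ds=\infty$. It is invariant under time shifts and, as $1+|x+y|\leq(1+|x|)(1+|y|)$, under the addition of constants. By Lemma~\ref{div} we may and do assume that all paths of our stable processes lie in $D_0$. For $w\in D_0$ the assumptions on $\sigma$ imply that
\[
 v\longmapsto I_v(w):=\int_0^v\sigma(w(s))^{-\alpha}\,ds
\]
is finite, continuous, strictly increasing and unbounded. It is therefore a homeomorphism of $[0,\infty)$. We denote its inverse by $t\mapsto\tau_t(w)$ and define the time-changed path by
\[
 \Phi_t(w):=w(\tau_t(w)),\qquad t\geq0.
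\]
Since $\{\tau_t\leq v\}=\{I_v\geq t\}$, both $\tau_t$ and $\Phi_t$ are measurable functions of $w$.

\section{Time changes of stable integrals}\label{time}

In this section we identify the solutions of \eqref{sde} with time-changed stable processes.

\begin{thm}\label{weak}
Let $W$ be $(\G_t)$-stable, and let $X_0\sim\mu$ be $\G_0$-measurable. Then $X_t:=\Phi_t(X_0+W)$ is a weak solution of \eqref{sde}, and every weak solution has the same finite-dimensional distributions as $X$.
\end{thm}

Both assertions come from the next lemma, applied once with the coefficient $1/\sigma$ and once with $\sigma$. The lemma is a special case of the results of \cite{rw,kal}, and we give the usual proof by exponential martingales. The deduction of uniqueness by inverting the clock is also well known, see \cite{zan} or \cite[Proposition 3.1]{ren}.

\begin{lem}\label{clock}
Let $L$ be $(\F_t)$-stable, and let $H$ be an integrand such that $V_t:=\int_0^tH_s^\alpha\,ds\to\infty$ as $t\to\infty$. If $\rho$ is the inverse of $V$ and $Y_t:=\int_0^tH_s\,dL_s$, then $(Y_{\rho_t})_{t\geq0}$ is $(\F_{\rho_t})$-stable.
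\end{lem}

\begin{proof}
Fix $\xi\in\R$. By \eqref{ito}, $N_t:=e^{i\xi Y_t}+|\xi|^\alpha\int_0^te^{i\xi Y_s}\,dV_s$ is a local martingale. Integration by parts shows that so is
\[
 M_t:=\exp\big(i\xi Y_t+|\xi|^\alpha V_t\big)=1+\int_0^te^{|\xi|^\alpha V_s}\,dN_s.
\]
The $\rho_t$ are finite stopping times which depend continuously on $t$, and $|M|\leq e^{t|\xi|^\alpha}$ on $[0,\rho_t]$. Optional stopping therefore gives $\E(M_{\rho_t}\mid\F_{\rho_s})=M_{\rho_s}$ for $s\leq t$. As $V_{\rho_t}=t$, this is \eqref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
\emph{Existence.} Put $Z:=X_0+W$, $\tau_t:=\tau_t(Z)$ and $Y_v:=\int_0^v\sigma(Z_{s-})^{-1}\,dW_s$. The clock of the integrand $\sigma(Z_{s-})^{-1}$ is $I_v(Z)$, which tends to infinity. By Lemma~\ref{clock}, $L_t:=Y_{\tau_t}$ is $(\G_{\tau_t})$-stable. The process $X_t=Z_{\tau_t}$ is \cadlag{} and adapted to the same filtration, and we claim that
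\[
 X_t-X_0=\int_0^{\tau_t}\sigma(Z_{s-})\,dY_s=\int_0^t\sigma(X_{s-})\,dL_s.
\]
The first equality is associativity. For the second, set $t_k:=kt/m$ and note that
\[
 \sum_{k=0}^{m-1}\sigma(Z_{\tau_{t_k}})\big(Y_{\tau_{t_{k+1}}}-Y_{\tau_{t_k}}\big)=\sum_{k=0}^{m-1}\sigma(X_{t_k})\big(L_{t_{k+1}}-L_{t_k}\big).
\]
Since $\tau$ is continuous, the stopping times $\tau_{t_k}$ form a partition of $[0,\tau_t]$ whose mesh tends to $0$ as $m\to\infty$. By dominated convergence, the two Riemann sums tend in probability to the two integrals.

\emph{Uniqueness.} Now let $(X,L)$ be any weak solution, with filtration $(\F_t)$, and fix $n\in\mathbb N$. We apply Lemma~\ref{clock} to
\[
 H_t:=\sigma(X_{t-})\quad\text{for }t\leq n,\qquad H_t:=1\quad\text{for }t>n,
\]
for which $V_t\to\infty$ is obvious. The process $(Y_{\rho_t})_{t\geq0}$ is stable and independent of $\F_0$. Hence the law of $Z_t:=X_0+Y_{\rho_t}$, $t\geq0$, is that of $X_0+W$ in the statement. For $t\leq n$ the SDE says that $X_t=Z_{V_t}$, and the substitution $s=V_r$ yields
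\[
 I_{V_t}(Z)=\int_0^t\sigma(Z_{V_r})^{-\alpha}\,dV_r=\int_0^t\sigma(X_r)^{-\alpha}\sigma(X_{r-})^\alpha\,dr=t.
\]
Consequently $V_t=\tau_t(Z)$ and $X_t=\Phi_t(Z)$ for all $t\leq n$. As $n$ is arbitrary, this determines the finite-dimensional distributions of $X$.
\end{proof}

\section{The solution as a Feller process}\label{feller}

Fix a $(\G_t)$-stable process $W$ and set
\[
 X_t^x:=\Phi_t(x+W),\qquad T_tf(x):=\E f(X_t^x),\qquad Af(x):=\sigma(x)^\alpha Gf(x).
\]
Together with Theorem~\ref{weak}, the following statement gives the theorem in the introduction.

\begin{thm}\label{fel}
The solution of \eqref{sde} is a conservative rich Feller process with semigroup $(T_t)_{t\geq0}$ and symbol $\sigma(x)^\alpha|\xi|^\alpha$.
\end{thm}

The main point is that $T_tf$ vanishes at infinity. As in \cite{kuehn,kuehn-mp} we obtain this from a Lyapunov function and Gronwall's inequality, but we choose a different function. Complex powers are taken with the principal branch.

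\begin{lem}\label{lyap}
The function $u(x):=\re(1-ix)^{-1/2}$ is strictly positive, lies in $C_b^2(\R)\cap C_\infty(\R)$ and satisfies $|Au|\leq cu$ for some constant $c$.
\end{lem}

\begin{proof}
For $p>0$ we have $\int_0^\infty e^{ix\xi}\xi^{p-1}e^{-\xi}\,d\xi=\Gamma(p)(1-ix)^{-p}$. Using this for $p=\frac12$ and $p=\alpha+\frac12$, we find from \eqref{fourier} that $u\in C_b^2(\R)$ and
\[
 Gu(x)=-\frac{\Gamma(\alpha+\frac12)}{\Gamma(\frac12)}\,\re(1-ix)^{-\alpha-1/2}.
\]
Since $\sigma(x)\leq\sqrt2K|1-ix|$, it follows that $|Au(x)|$ is bounded by a multiple of $|1-ix|^{-1/2}$. The argument of $(1-ix)^{-1/2}$ lies in $(-\frac\pi4,\frac\pi4)$, so $u(x)\leq|1-ix|^{-1/2}\leq\sqrt2\,u(x)$. This proves all assertions.
\end{proof}

\begin{rem}
The function used in \cite{kuehn,kuehn-mp} is $(1+x^2)^{-1}=\re(1-ix)^{-1}$. For $\alpha<2$ and $\sigma(x)=1+|x|$, the same calculation shows that $A$ maps it to a function of exact order $|x|^{-1}$ at infinity. It is thus a Lyapunov function only after the large jumps have been removed. Lowering the exponent from $1$ to $\frac12$ makes their removal unnecessary.
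\end{rem}

\begin{proof}[Proof of Theorem~\ref{fel}]
\emph{Markov property.} We use the classical argument for time changes, cf.\ \cite{volk}. The identity $I_{v+r}(w)=I_v(w)+I_r(w(v+\cdot))$ implies
\[
 \Phi_{s+t}(w)=\Phi_t\big(w(\tau_s(w)+\cdot)\big).
\]
Let $X=\Phi(X_0+W)$ be as in Theorem~\ref{weak}, and put $\tau_s:=\tau_s(X_0+W)$. Then $X_{s+t}=\Phi_t(X_s+W')$, where $W':=W_{\tau_s+\cdot}-W_{\tau_s}$ is a copy of $W$ independent of $\G_{\tau_s}$. Hence $\E(f(X_{s+t})\mid\G_{\tau_s})=T_tf(X_s)$ for bounded Borel functions $f$. Clearly $T_t1=1$.

\emph{Continuity of $T_tf$.} Let $t>0$ and $x_n\to x$. By bounded convergence, $I_v(x_n+W)\to I_v(x+W)$ for every $v$. The limit is strictly increasing in $v$, so $\tau_t(x_n+W)\to\tau_t(x+W)$. The jump of $W$ at time $\tau_t(x+W)$ equals $X_t^x-X_{t-}^x$, and this is a.s.\ zero because $X^x$ solves \eqref{sde} and the driving process a.s.\ does not jump at $t$. Thus $X_t^{x_n}\to X_t^x$ a.s., and $T_tf$ is continuous for every $f\in C_b(\R)$.

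\emph{Decay of $T_tf$.} If $f\in C_b^2(\R)$ and $Af$ is bounded, then the local martingale \eqref{ito} for $Y=X^x$ is bounded on bounded time intervals. Taking expectations gives
\begin{equation}\label{dynkin}
 T_tf(x)=f(x)+\int_0^tT_sAf(x)\,ds.
\end{equation}
By Lemma~\ref{lyap} this applies to $u$ and yields $T_tu\leq u+c\int_0^tT_su\,ds$. Gronwall's inequality shows that $T_tu\leq e^{ct}u$. Given $f\in C_\infty(\R)$ and $\varepsilon>0$, choose $R$ such that $|f|\leq\varepsilon+Ru$. Then $|T_tf|\leq\varepsilon+Re^{ct}u$, and therefore $T_tf\in C_\infty(\R)$.

\emph{Strong continuity and symbol.} Let $f\in C_c^\infty(\R)$. For $x$ outside the support of $f$ we have $Gf(x)=c_\alpha\int f(y)|y-x|^{-1-\alpha}\,dy$ if $\alpha<2$, and $Gf(x)=0$ if $\alpha=2$. Hence $Af(x)=O(|x|^{-1})$ as $|x|\to\infty$, and so $Af\in C_\infty(\R)$. By \eqref{dynkin}, $\|T_tf-f\|_\infty\leq t\|Af\|_\infty$. As $C_c^\infty(\R)$ is dense and the $T_t$ are contractions, the semigroup is strongly continuous on $C_\infty(\R)$. Using \eqref{dynkin} once more, we get
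\[
 \Big\|\frac{T_tf-f}{t}-Af\Big\|_\infty\leq\sup_{s\leq t}\|T_sAf-Af\|_\infty\xrightarrow{t\to0}0.
\]
So $f$ lies in the domain of the generator, which maps it to $Af$. Finally, \eqref{fourier} with $g=\hat f$ gives $Af(x)=-\int\sigma(x)^\alpha|\xi|^\alpha e^{ix\xi}\hat f(\xi)\,d\xi$.
\end{proof}

\end{document}
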